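\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Non-parametric extensions over number fields]{A short proof of the existence of non-parametric extensions over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a number field and $G$ a non-trivial finite group which is the Galois group of an $F$-regular extension of $F(T)$. Legrand proved that some $F$-regular extension of $F(T)$ with group $G$ misses, among its specializations, infinitely many linearly disjoint Galois extensions of $F$ with group $G$. We give a short proof of this theorem, in its precise form and for the same extensions. The argument takes place at a single prime. It rests on Hilbert's irreducibility theorem, Hermite's finiteness theorem, Hensel's lemma and Fermat's little theorem.
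\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field and $G$ a non-trivial finite group. Many of the known solutions to the inverse Galois problem for $G$ over $F$ come from an \emph{$F$-regular} Galois extension $E/F(T)$ with group $G$, that is, one with $E \cap \Qb = F$. When such an extension exists, $G$ is called a \emph{regular Galois group over $F$}. By Hilbert's irreducibility theorem, the \emph{specializations} of $E/F(T)$ (see \S2.1) then include infinitely many Galois extensions of $F$ with group $G$. One may ask whether they include all of them.

\begin{definition}
If they do, we call $E/F(T)$ \emph{$G$-parametric over $F$}.
\end{definition}

Legrand \cite{Leg15, Leg16} introduced this notion in connection with the Beckmann-Black problem, in which $E$ is allowed to vary with the extension of $F$ to be reached. Many groups are now known to have no parametric extension at all \cite{KL18, KLN19}, whereas others, such as $\Zz/2\Zz$, do have one. The following result, which is \cite[Theorem 1.3]{Leg18}, applies to both kinds.

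\begin{theorem}[Legrand] \label{main}
Every non-trivial regular Galois group $G$ over a number field $F$ is the group of an $F$-regular Galois extension of $F(T)$ which is not $G$-parametric over $F$.
\end{theorem}

\noindent
Legrand's precise result \cite[Theorem 3.1]{Leg18} also allows finite extensions of $F$, and gives infinitely many linearly disjoint missing specializations. It is contained in Theorem \ref{precise} below, which is the statement we prove.

We know of two earlier proofs. Both go through a criterion from \cite{Leg15, Leg16}, which compares the prime divisors of the polynomials defining the branch points of two extensions, and which is built on Beckmann's description of the inertia groups of specializations \cite{Bec91}. Both then use the Tchebotarev density theorem to reduce to finding a Galois automorphism without fixed point. Legrand \cite{Leg18} pulls a given extension back along $T=U^k$, and constructs the automorphism by induction on the number of branch points, using theorems of Capelli and Northcott. K\"onig \cite{Kon17} obtains the conclusion for almost all pullbacks of any given degree $k \geq 2$. He finds the automorphism by showing that a generic Galois group is a power of $S_k$ and applying Cohen's quantitative form of Hilbert's theorem.

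Our proof needs neither the criterion, nor Beckmann's theorem, nor the density theorem, nor the automorphism. Arrange that $0$, $1$ and $\infty$ are not branch points of $E/F(T)$. By the theorems of Hilbert and Hermite, some specialization of $E/F(T)$ ramifies at a large prime $\fp$, say of norm $q$. If $q-1$ divides $k$, then every $k$-th power is congruent to $0$, $1$ or $\infty$ modulo $\fp$. By Hensel's lemma, every specialization of the pullback along $T=U^k$ therefore has the same completion at $\fp$ as one of three fixed number fields. As $\fp$ is large, it is unramified at $\fp$, and so it differs from the specialization we started with.

The pullbacks along $T=U^k$, and the idea of telling specializations apart by their ramified primes, are Legrand's. Our Lemmas \ref{hilbert} and \ref{local} are standard (see \cite{PV05} and \cite[\S2.2]{KLN19}), and we include their proofs. Playing Hermite's theorem against Hilbert's is familiar from the Chevalley-Weil theorem (see, e.g., \cite{CZ17}). What we add is the choice of the prime \emph{before} the exponent, which lets Fermat's little theorem do the rest.

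After some preliminaries in \S2, the whole proof is given in \S3. The last two sections are complements. In \S4, the same idea gives a proof in one paragraph of the result on prime divisors of polynomials to which \cite[\S4]{Leg18} is devoted. In \S5, we replace $U^k$ by explicit polynomials of any prescribed degree at least $2$.

\section{Basics}

Let $F$ be a number field with ring of integers $O_F$. A \emph{prime} of $F$ is a non-zero prime ideal $\fp$ of $O_F$. We write $F_\fp$ for the completion and $v_\fp$ for the normalized valuation, extended to $\overline{F_\fp}$, with $v_\fp(0)=+\infty$ and $v_\fp(\infty)=-\infty$. The expression $x-a$ stands for $1/x$ when $a=\infty$.

\subsection{Specializations and models}

Let $E/F(T)$ be an $F$-regular Galois extension with group $G$. A point $t \in \Pp^1(F)$ is a \emph{branch point} if the place $T=t$ ramifies in $E$; there are finitely many such points. At any other $t \in \Pp^1(F)$, the places of $E$ above $t$ all have the same residue field $E_t \subset \Qb$, and the same completion $E_t((T-t))$. The extension $E_t/F$ is the \emph{specialization} at $t$. It is Galois, and its group embeds in $G$.

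By a \emph{model} of $E/F(T)$ we mean a polynomial $P(T,Y) \in O_F[T][Y]$, monic in $Y$, which is the minimal polynomial of a primitive element of $E/F(T)$. By regularity, models are irreducible over $\Qb$. We need two familiar facts.

\smallskip

\noindent
(M1) \emph{If $P$ is a model, $t \in F$ and $P(t,Y)$ is separable, then $t$ is not a branch point, and each root of $P(t,Y)$ generates $E_t$ over $F$.}

\smallskip

\noindent
(M2) \emph{If $t \in F$ is not a branch point, then $P(t,Y)$ is separable for some model $P$.}

\smallskip

\noindent
To see them, let $B$ be the integral closure of $F[T]$ in $E$. The $F$-algebra $B_t=B/(T-t)B$ is a product of fields exactly when $t$ is not a branch point, and these fields are then copies of $E_t$. If $y \in B$ has characteristic polynomial $P(T,Y)$, its class in $B_t$ has characteristic polynomial $P(t,Y)$. If the latter is separable, then $B_t \cong F[Y]/(P(t,Y))$, whence (M1). Conversely, if $B_t$ is a product of fields, it is generated by one element, as $F$ is infinite of characteristic $0$. Lifting this element to $B$, and multiplying the lift by a positive integer to clear denominators, gives (M2).

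\subsection{Three classical results}

These are the only results quoted in \S3.

\smallskip

\noindent
\textbf{Hilbert's irreducibility theorem} \cite[Chapter 9]{Lan83}. \emph{Let $M$ be a number field and $Q \in M[T,Y]$ an irreducible polynomial of positive degree in $Y$. Then $Q(m,Y)$ is irreducible over $M$ for infinitely many $m \in \Zz$.}

\smallskip

\noindent
\textbf{Hermite's theorem} \cite[Theorem III.2.13]{Neu99}. \emph{The field $F$ has only finitely many extensions of given degree which are unramified outside a given finite set of primes.}

\smallskip

\noindent
\textbf{Hensel's lemma} \cite[Chapter II, \S2]{Lan94}. \emph{Let $R$ be a complete discrete valuation ring with valuation $v$. If $g \in R[Y]$ and $y \in R$ satisfy $v(g(y))>2v(g'(y))$, then $g$ has a root in $R$.}

\section{Proof of Theorem \ref{main}}

\subsection{Statement of Theorem \ref{precise}}

Let $F$ be a number field and $E/F(T)$ an $F$-regular Galois extension with non-trivial group $G$. For $k \geq 1$, let $U$ be a $k$-th root of $T$ and put $E^{(k)}=E(U)$, an extension of the rational function field $F(U)$.

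\begin{theorem} \label{precise}
Assume that $0$, $1$ and $\infty$ are not branch points of $E/F(T)$.

\smallskip

\noindent
{\rm (1)} Each $E^{(k)}/F(U)$ is an $F$-regular Galois extension with group $G$.

\smallskip

\noindent
{\rm (2)} Let $F'/F$ be a finite extension. There are an integer $k_0 \geq 1$ and infinitely many linearly disjoint specializations of $EF'/F'(T)$ with group $G$, none of which is a specialization of $E^{(k)}F'/F'(U)$ for any positive multiple $k$ of $k_0$.
\end{theorem}

The assumption can always be met by a fractional linear change of the variable $T$, so Theorem \ref{main} follows on taking $F'=F$.

\begin{remark}
Up to the name of the variable, the $E^{(k)}$ are the extensions used for \cite[Theorem 3.1]{Leg18}. That theorem assumes in addition that the branch points are algebraic integers, and gives the conclusion for infinitely many $k$, which depend on $F'$ as they do here.
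\end{remark}

\subsection{Proof of Theorem \ref{precise}}

\subsubsection{The extensions $E^{(k)}$} \label{pullback}

Since $0$ is not a branch point, $T$ is a uniformizer at some place of $E\Qb$. By Eisenstein's criterion, $U$ has degree $k$ over $E\Qb$, and so $[E^{(k)}\Qb:\Qb(U)]=|G|$. As $E^{(k)}/F(U)$ is Galois and its group embeds in $G$, this proves (1).

Let $u \in \Pp^1(F)$ be such that $t=u^k$ is not a branch point of $E/F(T)$. The completion of $E^{(k)}$ above $u$ is the compositum of $E_t((T-t))$ and $F((U-u))$ over $F((T-t))$, namely $E_t((U-u))$. Hence $u$ is not a branch point of $E^{(k)}/F(U)$, and
\begin{equation} \label{spec}
(E^{(k)})_u=E_{u^k}.
\end{equation}

\subsubsection{Two lemmas}

Neither lemma uses the assumption on $0$, $1$ and $\infty$.

\begin{lemma} \label{hilbert}
Every progression $b+c\Zz$, with $b,c \in \Zz$ and $c \neq 0$, contains an infinite sequence of points at which the specializations of $E/F(T)$ have group $G$ and are linearly disjoint over $F$.
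\end{lemma}

\begin{proof}
Let $P$ be a model, and $M$ the compositum of $F$ and of the specializations already chosen. As $P(b+cT,Y)$ is irreducible over $M$, Hilbert's theorem gives $t \in b+c\Zz$ such that $P(t,Y)$ is irreducible over $M$. By (M1), we have $[E_tM:M]=|G|$, and we take $t$ as the next point.
\end{proof}

\begin{lemma} \label{local}
Let $a \in \Pp^1(F)$ be a point which is not a branch point. There is a non-zero $d_a \in O_F$ with the following property. If a prime $\fp$ and a point $t \in \Pp^1(F)$ satisfy $v_\fp(t-a)>2v_\fp(d_a)$, then $t$ is not a branch point and $E_tF_\fp=E_aF_\fp$. In particular, $\fp$ ramifies in $E_t$ if and only if it ramifies in $E_a$.
\end{lemma}

\begin{proof}
Taking $T-a$ as the variable, we may assume $a=0$. By (M2), there is a model $P$ such that $f=P(0,Y)$ has non-zero discriminant $d$; we put $d_a=d$. Write $v=v_\fp$ and let $v(t)>2v(d)$. The monic polynomials $f$ and $g=P(t,Y)$ are $\fp$-integral and congruent modulo $t$, so both their discriminants have valuation $v(d)$. In particular, (M1) applies to both.

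Let $y \in \overline{F_\fp}$ be a root of $f$. As $f'(y)$ divides $d$, the congruence gives
$$v(g'(y))=v(f'(y)) \leq v(d) \quad \text{and} \quad v(g(y)) \geq v(t)>2v(d).$$
By Hensel's lemma, $g$ has a root in $F_\fp(y)$. By (M1), this means that $E_tF_\fp \subseteq E_0F_\fp$. Exchanging $f$ and $g$ gives the other inclusion.
\end{proof}

\subsubsection{Conclusion} \label{conclusion}

We prove (2). The extension $EF'/F'(T)$ satisfies the same hypotheses as $E/F(T)$, and $(EF')^{(k)}=E^{(k)}F'$. So we may assume $F'=F$.

Let $S$ be the finite set of primes of $F$ which divide $d_0d_1d_\infty$ or ramify in one of $E_0$, $E_1$, $E_\infty$. As $G$ is non-trivial, Lemma \ref{hilbert} gives infinitely many distinct fields $E_b$, $b \in \Zz$, of degree $|G|$ over $F$. By Hermite's theorem, one of them, say $E_b$, ramifies at a prime $\fp \notin S$. Take an integer $c \geq 1$ with $v_\fp(c)>2v_\fp(d_b)$. By Lemmas \ref{hilbert} and \ref{local}, the progression $b+c\Zz$ yields infinitely many linearly disjoint specializations of $E/F(T)$ with group $G$, \emph{all ramified at $\fp$}.

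Let $k$ be a positive multiple of $k_0=|O_F/\fp|-1$, and let $u \in \Pp^1(F)$. Put $a=0$, $1$ or $\infty$ according as $v_\fp(u)$ is positive, zero or negative. Using Fermat's little theorem in the second case, we have
$$v_\fp(u^k-a)>0=2v_\fp(d_a).$$
Since $\fp$ is unramified in $E_a$, Lemma \ref{local} and \eqref{spec} show that it is unramified in $(E^{(k)})_u=E_{u^k}$. Thus the specializations of $E^{(k)}/F(U)$ are \emph{all unramified at $\fp$}, and (2) follows. \qed

\begin{remark}
(1) The last paragraph applies to every prime $\fp \notin S$. So every Galois extension of $F$ with group $G$, apart from the finitely many which are unramified outside $S$, is missed by $E^{(k)}/F(U)$ as soon as $k$ is divisible enough.

\smallskip

\noindent
(2) For $F=\Qq$ and $E=\Qq(T,\sqrt{T^2+1})$, one may take $S=\{2\}$, $b=2$, $\fp=5$ and $k_0=4$. The fields $\Qq(\sqrt{t^2+1})$ with $t \in 2+125\Zz$ all ramify at $5$, and no field $\Qq(\sqrt{u^8+1})$ with $u \in \Qq$ does.
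\end{remark}

\section{Prime divisors of polynomials}

A prime $\fp$ of a number field $F$ is a \emph{prime divisor} of $P \in O_F[T]$ if $P$ has a root in $O_F/\fp$. The next statement contains \cite[Proposition 3.5]{Leg18}, the main auxiliary result of that paper; see \cite{Leg19} for more on the admissible exponents. We did not need it above, but it is of independent interest and the same choice of exponent proves it.

\begin{proposition}
Let $P \in O_F[T]$ be monic, separable and non-constant, with $P(0)P(1) \neq 0$. There are an integer $k_0 \geq 1$ and a set of primes of positive density, each of which is a prime divisor of $P(T)$ but of no $P(T^k)$ with $k$ a positive multiple of $k_0$.
\end{proposition}

\begin{proof}
By the Tchebotarev density theorem, there is a prime $\fp$ which splits completely in the splitting field of $P$ and does not divide $P(0)P(1)\operatorname{disc}(P)$. Put $k_0=|O_F/\fp|-1$ and $Q(T)=P(T^{k_0})$. On $O_F/\fp$, the polynomial $Q$ takes only the non-zero values $P(0)$ and $P(1)$. It is separable modulo $\fp$, because $k_0$ is prime to $\fp$ and the roots of $P$ modulo $\fp$ are distinct and non-zero. Hence $\fp$ is unramified in the splitting field of $Q$, and a Frobenius element at $\fp$ fixes every root of $P$ and no root of $Q$. By the density theorem again, the primes which have the same Frobenius class as $\fp$ and do not divide $\operatorname{disc}(Q)$ have positive density. Modulo such a prime, $P$ has a root and $Q$ has none. Then $P(T^{k_0m})=Q(T^m)$ has none either, for every $m \geq 1$.
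\end{proof}

\section{A variant in fixed degree}

The role of $U^k$ in \S\ref{conclusion} is to send all of $\Pp^1(F)$ into a few fixed residue classes modulo $\fp$. A polynomial of degree $2$ can do this too. We thus get explicit non-parametric pullbacks in each degree $m \geq 2$, to be compared with K\"onig's result \cite{Kon17} for almost all rational functions of degree $m$.

\begin{proposition}
Let $E/F(T)$ be an $F$-regular Galois extension with non-trivial group $G$, of which $\infty$ is not a branch point, and let $m \geq 2$. For a prime number $p$, put $E^{[p]}=E(U)$, where $U^m+1/p=T$. Then $E^{[p]}/F(U)$ is an $F$-regular Galois extension with group $G$. For each finite extension $F'/F$, there are infinitely many $p$ for which infinitely many linearly disjoint specializations of $EF'/F'(T)$ with group $G$ are not specializations of $E^{[p]}F'/F'(U)$.
\end{proposition}

\begin{proof}
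The element $(1/U)^m=1/(T-1/p)$ is a uniformizer at the places of $E\Qb$ above $\infty$. As in \S\ref{pullback}, the first claim follows, and the specialization of $E^{[p]}/F(U)$ at $u$ is $E_{u^m+1/p}$ whenever $u^m+1/p$ is not a branch point.

We may again assume $F'=F$. By the second paragraph of \S\ref{conclusion}, which works for any finite set $S$, there are infinitely many primes $\fp$ each of which ramifies in infinitely many linearly disjoint specializations of $E/F(T)$ with group $G$. Discard those which divide $d_\infty$, ramify in $E_\infty$, or are ramified over $\Qq$. Let $\fp$ be one of the others, and $p$ its residue characteristic. For $u \in \Pp^1(F)$, we have $v_\fp(u^m) \neq -1=v_\fp(1/p)$, hence $v_\fp(u^m+1/p)<0$. By Lemma \ref{local} with $a=\infty$, no specialization of $E^{[p]}/F(U)$ ramifies at $\fp$.
\end{proof}

\end{document}
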